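\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\inti}{int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\pic}{Pic^0}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\bfA}{\underline{\mathrm{bf}}^A}
\newcommand{\bfR}{\underline{\mathrm{bf}}^R}
\newcommand{\BF}{\mathrm{BF}}

\title[A short proof of the gluing theorem]{A short proof of the gluing theorem for unfolded relative Bauer--Furuta invariants}
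\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khandhawit, Lin and Sasahira proved a gluing theorem for relative Bauer--Furuta invariants along a 3-manifold with arbitrary first Betti number. We give a shorter proof under the same hypotheses. It rests on the fact that a map into a Conley index is determined, up to homotopy, by its germ along the preimage of the stable set.
\end{abstract}

\maketitle

\section{Introduction}

The Bauer--Furuta invariant \cite{BF} of a closed spin$^c$ 4-manifold is the equivariant stable homotopy class of its Seiberg--Witten map. Manolescu \cite{M1} defined a relative version $\BF$ for 4-manifolds bounded by rational homology spheres, with values in his Floer spectrum. For an arbitrary 3-manifold, Khandhawit, Lin and Sasahira constructed unfolded Floer spectra of types A and R \cite{KLS1}, and corresponding relative invariants $\bfA$ and $\bfR$ \cite{KLS2}.

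Gluing formulas began with Bauer's theorem on connected sums \cite{B}. Manolescu \cite{M2} treated gluing along a rational homology sphere. Sasahira \cite{Sas} obtained a fiberwise formula for certain 3-manifolds with $b_1>0$, using a different Floer space. Our purpose is to give a simpler proof of the main theorem of \cite{KLS2}.

\begin{thm}[Khandhawit--Lin--Sasahira]\label{main}
Let $X_0\colon Y_0\to Y_2$ and $X_1\colon Y_1\to -Y_2$ be connected spin$^c$ cobordisms, glued to form $X=X_0\cup_{Y_2}X_1$. Assume that
\begin{enumerate}[(i)]
\item $Y_2$ is connected,
\item $b_1(Y_0)=b_1(Y_1)=0$,
\item $\im(H^1(X_0;\R)\to H^1(Y_2;\R))\subset\im(H^1(X_1;\R)\to H^1(Y_2;\R))$.
\end{enumerate}
Then, with domains and targets identified in the natural way,
\[
\BF(X)|_{\pic(X,Y_2)}=\tilde{\boldsymbol\epsilon}\bigl(\bfA(X_0),\bfR(X_1)\bigr).
\]
\end{thm}

Here $\tilde{\boldsymbol\epsilon}$ is the Spanier--Whitehead pairing, and $\pic(X,Y_2)$ is the torus defined by the kernel of $H^1(X)\to H^1(Y_2)$. The manifolds $Y_0,Y_1$ may be empty or disconnected, and the spin$^c$ structure on $Y_2$ need not be torsion. The identification is written out in Section~\ref{linear}.

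The proof in \cite{KLS2} has two parts. The first compares the index pairs that define the invariants with the isolating blocks that define the pairing. For this the authors develop a quantitative Conley theory of $T$-tame pre-index pairs, index pairs and blocks. The second deforms the Seiberg--Witten map in seven steps. These include matching normal derivatives along $Y_2$ order by order, solving a family of mixed boundary value problems, and deforming the action of the harmonic gauge group. Three observations let us do without these constructions.

\begin{itemize}
\item A map into a Conley index is determined by its germ along the preimage of the stable set (Proposition~\ref{germ}). So any index pair may be used, and the duality pairing is a fiber product (Proposition~\ref{pairing}).
\item The operator $d^+$ vanishes on exact forms. So a change of gauge slice can be made in the compact term alone, with the spaces and the linear operator fixed.
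\item Projecting the compact term onto the sections that are regular across $Y_2$ does not change the zero set. This takes care of all normal derivatives at once.
\end{itemize}

The a priori bounds all come from one compactness statement, Proposition~\ref{bound}. It also allows us to remove the perturbation along $Y_2$, which is present in the equations on $X_0$ and $X_1$ but not in those on $X$.

\begin{rmk}
From \cite{KLS2} we take the definitions of the terms in Theorem~\ref{main}, including their independence of auxiliary choices, which the statement presupposes. No step of their proof of the theorem is assumed. Several ideas are borrowed, however, and are proved again below. The passage through a fiber product, the trace estimate in Lemma~\ref{trace}, and induction on regularity across $Y_2$ go back to \cite{M2}. The shrinking of the neck and the path of boundary conditions \eqref{theta} appear in \cite[Section~6]{KLS2}. Section~\ref{fredholm} is a form of the construction in \cite{BF} and of the SWC triples of \cite{M2,KLS2}. The energy estimates follow \cite{KM}. Proposition~\ref{germ} is an analogue of excision for the degree. It is close in spirit to \cite[Appendix~A]{Kh} and to Morita's treatment of the Conley index by partial maps \cite{Mo}.
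\end{rmk}

\section{Summary of the constructions and the proof}

All spaces, neighborhoods, maps and homotopies are $S^1$-equivariant. We write $W^\bullet$ for the one-point compactification of $W$, and $B(U,R)$, $S(U,R)$ for the closed ball and the sphere of radius $R$. A continuous map is called \emph{compact} if it takes bounded sets to precompact sets. Given a flow $\varphi$, a set $A$ and an interval $I$, put
\[
A^I=\{y\mid \varphi(y,I)\subset A\},\qquad A^+=A^{[0,\infty)}.
\]
We abbreviate $Y_2$ to $Y$ and fix an integer $k>4$. The analytic facts that we quote are labeled (F1)--(F4).

\subsection{The unfolded spectra}
Let $V^0,V^1,V^2$ be the $L^2_k$ Coulomb slices $\{(a,\phi)\mid d^*a=0\}$ of $-Y_0$, $-Y_1$ and $Y$. On each we have the functional $\cL=CSD+f$, where $CSD$ is the balanced Chern--Simons--Dirac functional and $f$ is a good perturbation in the sense of \cite{KLS1}. It is invariant under all gauge transformations. Its downward gradient lines project to the \emph{trajectories} $-\dot\gamma=(l+c)\gamma$, where $l=(*d,\slashed D)$. Reversing the orientation changes the signs of $\cL$, $l$ and $c$.

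\begin{enumerate}
\item[(F1)] The function $f$ is a bounded function plus a multiple of $\|\phi\|_{L^2}^2$. The map $c\colon L^2_k\to L^2_k$ is continuous and bounded on bounded sets. On a compact cylinder, the perturbation $\hat q\colon L^2_j\to L^2_j$ induced by the gradient of $f$ has the same two properties for each integer $j\ge1$, and $\|\hat q(a,\phi)\|_{L^2}\le C(1+\|\phi\|_{L^2})$. See \cite[Sections~2--3]{KLS1} and \cite[Definition~10.5.1, Proposition~11.4.1]{KM}.
\end{enumerate}

Let $p^+$ be the projection onto the positive eigenspaces of $l$, and let $p^-=1-p^+$. Choose $\mu_n\to\infty$ with $\pm\mu_n$ outside the spectra. Let $q_n^-$, $p_n$, $q_n^+$ be the spectral projections for $(-\infty,-\mu_n)$, $[-\mu_n,\mu_n]$, $(\mu_n,\infty)$. The \emph{approximate flow} on $V^i_n=p_nV^i$ is $-\dot\gamma=(l+p_nc)\gamma$, cut off outside the region of interest.

Let $Str(R)$ be the union of the translates of the ball of radius $R$ by harmonic gauge transformations. In $V^0$ and $V^1$ this is just the ball, and the Floer spectrum is a desuspension of the Conley index of $B(V^i_n,\tilde R)$ for large $\tilde R$ and $n$. In $V^2$ one uses the closed bounded sets
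\[
J=Str(\tilde R)\cap\bigcap_j\{g_{j,+}\le\theta+m\},\qquad J_n=J\cap V^2_n.
\]
Here $\theta$ is a constant and the cutting functions $g_{j,+}$ are continuous and bounded on bounded sets.

\begin{enumerate}
\item[(F2)] For $n$ large relative to $m$, the set $J_n$ is an isolating neighborhood. At each point of $J_n$ where $g_{j,+}=\theta+m$, the derivative of $g_{j,+}$ along the approximate flow is negative. See \cite[Section~5.1, in particular Lemma~5.4]{KLS1}.
\end{enumerate}

As $m$ varies, the Conley indices of $J_n$ form the type-A spectrum of $Y$. Those for the reversed flow form the type-R spectrum of $-Y$. To pair them, take a manifold isolating block $N\subset J_n$, with exit sets $E$ and $\bar E$ for the two flows. For any small $\delta>0$, the duality map \cite[Sections~4.4 and~6.2]{KLS2} is
\begin{equation}\label{dual}
\varepsilon\colon N/E\wedge N/\bar E\to B(V^2_n,\delta)/S(V^2_n,\delta),\qquad
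\varepsilon(y,y')=\kappa(y)-\bar\kappa(y').
\end{equation}
Values of norm at least $\delta$ are read as the base point. The maps $\kappa,\bar\kappa\colon N\to N$ move points by less than $2\delta$, and fix the points at distance more than $3\delta$ from $\partial N$.

\subsection{The relative invariants}\label{relative}
A 1-form on a 4-manifold lies in the double Coulomb slice $\Omega^1_{CC}$ if it is coclosed, its tangential part on the boundary is coclosed, and its normal part has integral zero on each boundary component.

\begin{enumerate}
\item[(F3)] On a compact connected manifold, $\Omega^1=\Omega^1_{CC}\oplus d\Omega^0$, and likewise for the Sobolev completions \cite[Proposition~2.2]{Kh}.
\end{enumerate}

Choose a set $\alpha^i$ of loops in $\inti X_i$ giving a basis of the cokernel of $H_1(Y;\R)\to H_1(X_i;\R)$. Choose a set $\beta$ of loops in $Y$ giving a basis of the image of $H_1(Y;\R)\to H_1(X_0;\R)$. Since $Y$ is connected, $H^1(X)$ is the fiber product of $H^1(X_0)$ and $H^1(X_1)$ over $H^1(Y)$. Hence $\T=\pic(X,Y)$ is the product of the tori $\T_i=\pic(X_i,Y)$. By (iii), $H^1(X;\R)$ and $H^1(X_0;\R)$ have the same image in $H^1(Y;\R)$, so
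\begin{equation}\label{basis}
\alpha^0\cup\alpha^1\cup\beta\ \text{ is a basis of } H_1(X;\R).
\end{equation}

The domains of the Seiberg--Witten maps are Hilbert bundles $\cW_0,\cW_1,\cW_X$ over $\T_0,\T_1,\T$. Their fibers consist of the pairs
\[
(a,\phi)\in L^2_{k+1/2}(i\Omega^1_{CC}\oplus\Gamma(S^+))
\]
such that $a$ has zero periods on $\alpha^0\cup\beta$, on $\alpha^1$, and on all three sets, respectively. Over the point of the torus given by a class $h$, the form $a$ stands for the connection $\hat A_0+\tau(h)+a$. Here $\tau(h)$ is a closed imaginary form representing $h$ and linear in $h$. The lattice acts by gauge transformations equal to $1$ at a base point $\hat o\in Y$.

In \cite{KLS2}, $\tau(h)$ is a harmonic form $\hat h$, and the restriction of $\phi$ to a boundary component is multiplied by $\exp\int_\eta\hat h$, for a chosen path $\eta$ from $\hat o$ to that component. Since $h$ is trivial on $Y\cup\partial X$, we can instead take $\tau(h)$ to vanish on the collars of $Y\cup\partial X$ and to have integral zero along each $\eta$. On $X$ we use the union of the forms chosen on $X_0$ and $X_1$. If $\hat h-\tau(h)=d\zeta_h$ with $\zeta_h(\hat o)=0$, the fiberwise linear map $\phi\mapsto e^{\zeta_h}\phi$ identifies the two descriptions. In ours, the lattice acts in the same way on $X$ and on its pieces, and the boundary maps are ordinary restrictions:
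\[
r_i\colon\cW_i\to V^i,\quad \rho_i\colon\cW_i\to V^2\quad(i=0,1),\qquad r_X\colon\cW_X\to V^0\oplus V^1 .
\]

For $i\in\{0,1,X\}$, the target bundle $\cU_i$ has fiber $L^2_{k-1/2}(i\Omega^2_+\oplus\Gamma(S^-))$ and is trivialized by Kuiper's theorem. The Seiberg--Witten map is $L+Q_i$, where
\[
L(a,\phi)=(d^+a,\slashed D^+_{\hat A_0+\tau(h)}\phi),\qquad
Q_i(a,\phi)=(w_i^+-(\phi\phi^*)_0,\ a\cdot\phi)+\chi_i\hat q(a,\phi).
\]
The smooth 2-form $w_i$ vanishes on the boundary collars. The cutoff $\chi_i$ is supported in those collars and equals $1$ within distance $1$ of the boundary. By (F1), $Q_i$ is continuous and bounded on bounded sets as a map $L^2_k\to L^2_k$, so $Q_i\colon\cW_i\to\cU_i$ is compact. Near $Y$ the map $Q_X$ is a pointwise polynomial, so it can be applied on $X_0$ and $X_1$ separately.

\begin{enumerate}
\item[(F4)] If $r$ denotes restriction to the whole boundary, with the boundary orientation, then $(L,p^-r)$ is fiberwise Fredholm \cite[Proposition~3.1]{Kh}.
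\end{enumerate}

Choose increasing finite-dimensional subspaces $U^i_n$ of the fiber of $\cU_i$, with orthogonal projections $P_n\to1$ pointwise. We take them large enough that the following finite-rank bundles are cut out transversely:
\begin{align*}
W^0_n&=\{x\in\cW_0\mid Lx\in U^0_n,\ q_n^-r_0x=0,\ q_n^-\rho_0x=0\},\\
W^1_n&=\{x\in\cW_1\mid Lx\in U^1_n,\ q_n^-r_1x=0,\ q_n^+\rho_1x=0\},\\
W^X_n&=\{x\in\cW_X\mid Lx\in U^X_n,\ q_n^-r_Xx=0\}.
\end{align*}
Give $U^i_n$ the \emph{radial flow} $v\mapsto e^sv$. The unit ball is isolating, its Conley index is $(U^i_n)^\bullet$, and only $0$ stays in it for all positive time. Put
\[
u_i(x)=(Lx+P_nQ_ix,\ p_nr_ix),\qquad A_i=B(U^i_n,1)\times B(V^i_n,\tilde R),
\]
where for $i=X$ the last factor means $B(V^0_n,\tilde R)\times B(V^1_n,\tilde R)$. The three invariants are built from the following pairs $(u,A)$:
\begin{equation}\label{data}
\begin{array}{lll}
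\bfA(X_0):& u=(u_0,p_n\rho_0),& A=A_0\times J_n,\\
\bfR(X_1):& u=(u_1,p_n\rho_1),& A=A_1\times J_n\ \text{ (flow reversed on $J_n$)},\\
\BF(X)|_\T:& u=u_X,& A=A_X.
\end{array}
\end{equation}
After moving the spectra of $Y_0,Y_1$ to the target by duality, each invariant is a desuspension of the map $\upsilon_i\colon(W^i_n)^\bullet\to N/E$ given by
\begin{equation}\label{upsilon}
\upsilon_i(x)=\begin{cases}[u(x)]&\text{if }\|x\|\le R_i,\ u(x)\in A,\ \|Lx+P_nQ_ix\|\le\epsilon,\\ *&\text{otherwise;}\end{cases}
\end{equation}
see \cite[Section~5.4]{KLS2}. Here $(N,E)$ is the product of $(B(U^i_n,\epsilon),S(U^i_n,\epsilon))$ with the index pair constructed in \cite[Theorem~4]{M1}, which makes $\upsilon_i$ well defined and continuous. The exit set in that construction consists of orbit segments in the isolating neighborhood whose initial points eventually leave it. Therefore
\begin{equation}\label{exit}
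E\cap A^+=\emptyset .
\end{equation}
As in \cite[Section~6.1]{KLS2}, the parameters may be taken large in the order $R_0,\tilde R,m,R_1$. Then one takes $R_X$ and $n$ large and $\epsilon$ small. The right side of Theorem~\ref{main} is represented by $\varepsilon\circ(\upsilon_0\wedge\upsilon_1)$, with $\varepsilon$ applied to the two indices of $J_n$.

\subsection{Plan of the proof}
In Section~\ref{conley} we show that a duality pairing is the class of a fiber product, provided certain a priori bounds hold. Section~\ref{fredholm} extends such classes to Hilbert bundles, and Section~\ref{bounded} proves the bounds. In Section~\ref{gluing} we join the fiber product to the Seiberg--Witten map of $X$ by three explicit homotopies on the single bundle $\cW_0\times\cW_1$.

\section{Maps to the Conley index}\label{conley}

\subsection{Flow maps}
Let $\varphi$ be a flow on a finite-dimensional representation $V$, and let $A$ be an isolating neighborhood. The compact sets $A^{[-T,T]}$ decrease to $\inv A$, so they eventually lie in any given neighborhood of it. By an index pair we mean an index pair $(N,E)$ for $\inv A$ with $N\subset A$. We have $N^+\cap E=\emptyset$, since a forward orbit contained in $E$ would accumulate on $E\cap\inv A=\emptyset$. Thus $N^+$ is a compact subset of $N/E$ that misses the base point.

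We recall \cite[Lemma~4.7]{Sal}. Let $(N,E)$ and $(N',E')$ be index pairs. For large $T$ one has
\[
(N\setminus E)^{[-T,T]}\subset N'\setminus E',\qquad (N'\setminus E')^{[-T,T]}\subset N\setminus E .
\]
For such $T$, the \emph{flow map} $s_T\colon N/E\to N'/E'$ sends $y$ to $\varphi_{3T}y$ if $\varphi(y,[0,2T])\subset N\setminus E$ and $\varphi(y,[T,3T])\subset N'\setminus E'$, and to $*$ otherwise. It is continuous in $(y,T)$. These maps are the canonical equivalences between the models $N/E$ of the Conley index $\cI(A)$. When the two pairs coincide, every $T\ge0$ is allowed, and we obtain a semiflow $\Phi_s=s_{s/3}$ on $N/E$. The two inclusions above give
\begin{equation}\label{stable}
s_T^{-1}(N'^+)=N^+ .
\end{equation}

\subsection{Localization}

\begin{defi}
Let $M$ be an open subset of a locally compact Hausdorff space $W$, and let $u\colon M\to V$ be continuous. The \emph{core} of $u$ is $Z=u^{-1}(A^+)$. We call $u$ \emph{admissible} if $Z$ is compact and $\varphi(u(Z),[0,\infty))\subset\inti A$. A \emph{representative} of $u$ is a pointed map $g\colon W^\bullet\to N/E$ such that $g^{-1}(N^+)=Z$ and, for some $T\ge0$, $g=\varphi_T\circ u$ near $Z$.
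\end{defi}

\begin{pro}\label{germ}
Let $u$ be admissible and let $(N,E)$ be any index pair.
\begin{enumerate}[(1)]
\item Any two representatives are homotopic, and flow maps take representatives to representatives.
\item Let $K\subset M$ be compact. For every large $T$ there is a representative $g_T$ such that:
\begin{enumerate}[(a)]
\item if $g_T(x)\ne*$, then $x\in M$, $u(x)\in A^{[0,T]}$ and $g_T(x)=\varphi_Tu(x)$;
\item if $x\in K$ and $u(x)\in A^{[0,2T]}$, then $g_T(x)\ne *$.
\end{enumerate}
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $g$ be a representative. By \eqref{stable}, $(s_Tg)^{-1}(N'^+)=Z$. So $s_Tg$ avoids the base point near $Z$, and there it equals $\varphi_{3T}\circ g$. Hence $s_Tg$ is a representative. In particular so is $\Phi_sg$, which is homotopic to $g$.

Given two representatives $g,g'$, we may therefore assume that they have the same $T$, and so agree on an open set $M'\supset Z$. The images of $W^\bullet\setminus M'$ under $g$ and $g'$ are compact and miss $N^+=\bigcap_sN^{[0,s]}$. For large $s$ the map $\Phi_s$ sends both images to the base point. Then $\Phi_sg=\Phi_sg'$.

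(2) Let $O=\inti(N\setminus E)$ and choose $T_0$ with $A^{[-T_0,T_0]}\subset O$. By admissibility, $Z$ has a compact neighborhood $M'\subset M$ with $u(M')\subset A^{[0,T_0]}$ and $\varphi_{T_0}u(M')\subset O$. For $x\in M'$ we have $\varphi_{T_0}u(x)\in N^+$ if and only if $x\in Z$. Define $g_T=\Phi_{T-T_0}\circ\varphi_{T_0}\circ u$ on $M'$. For large $T$ this sends the frontier of $M'$ to $*$, so it extends by $*$ to a representative satisfying (a).

The compact sets $K\cap u^{-1}(A^{[0,2T]})$ decrease to $K\cap Z$, so they lie in $M'$ for large $T$. For $x$ in such a set, $\varphi(u(x),[T_0,T])\subset A^{[-T_0,T_0]}\subset O$. This proves (b).
\end{proof}

An admissible map thus has a well-defined class $[u]\in[W^\bullet,\cI(A)]$, which depends only on its germ along the core.

\begin{cor}\label{rules}
\begin{enumerate}[(1)]
\item An admissible map on an open subset of $W\times[0,1]$ has the same class at both ends.
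\item If $U$ carries the radial flow, then $[u\times\mathrm{id}_U]$ is the suspension of $[u]$ by $U$.
\item If a map $u$ in \eqref{data} is admissible on the open ball bundle of radius $R_i$, and $u^{-1}(A^+)$ misses the sphere bundle, then $\upsilon_i$ represents $u$.
\end{enumerate}
\end{cor}

\begin{proof}
A representative on $W\times[0,1]$ is a homotopy between representatives of the ends. The suspension of $g_T$, with the new coordinate scaled by $e^T$, represents $u\times\mathrm{id}_U$. For (3), we have $\upsilon_i^{-1}(N^+)\subset Z$ because $N\subset A$. Conversely, if $x\in Z$, then $u(x)\in N\cap A^+$. By \eqref{exit} its forward orbit never meets $E$, so it never leaves $N$. Hence $\upsilon_i^{-1}(N^+)=Z$. Near $Z$ the map $\upsilon_i$ avoids the base point, so it equals $u$.
\end{proof}

\subsection{The duality pairing as a fiber product}
Let $\varphi^0,\varphi^1,\psi$ be flows on $V_0,V_1,V$, with isolating neighborhoods $A_0,A_1,A$. Let $\varepsilon$ be the map \eqref{dual} for a manifold isolating block $N\subset A$. Suppose that
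\[
(u_0,\rho_0)\colon M_0\to V_0\times V,\qquad (u_1,\rho_1)\colon M_1\to V_1\times V
\]
are admissible, where $V$ carries $\psi$ in the first case and its reverse in the second. For $T\ge0$, let $Z_T$ be the set of $(x_0,x_1)\in M_0\times M_1$ such that
\[
u_i(x_i)\in A_i^+,\qquad \rho_0(x_0)\in A^{[0,T]},\qquad \psi_T\rho_0(x_0)=\rho_1(x_1).
\]

\begin{pro}\label{pairing}
Assume that $\rho_0(M_0)\subset\inti A$ and that all the $Z_T$ lie in one compact set $K_0\times K_1\subset M_0\times M_1$. Assume also that for each point of each $Z_T$, the forward orbits of $u_i(x_i)$ lie in $\inti A_i$ and $\psi(\rho_0(x_0),[0,T])\subset\inti A$. Then
\[
\varepsilon\circ\bigl([u_0,\rho_0]\wedge[u_1,\rho_1]\bigr)=[u_0,u_1,\rho_0-\rho_1],
\]
where on the right $V$ carries the radial flow.
\end{pro}

\begin{proof}
For $s\ge0$ define
\[
v_s(x_0,x_1)=\bigl(u_0(x_0),\ u_1(x_1),\ e^{-s}(\psi_s\rho_0(x_0)-\psi_{-s}\rho_1(x_1))\bigr)
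\]
on the set where $\psi(\rho_0(x_0),[0,s])$ and $\psi(\rho_1(x_1),[-s,0])$ lie in $\inti A$. This condition is open in $(x_0,x_1,s)$, and by hypothesis the core of $v_s$ is $Z_{2s}$. For $s$ in a compact interval, these cores form a closed subset of the product of $K_0\times K_1$ with the interval. So the family is admissible, and $[v_s]=[v_0]=[u_0,u_1,\rho_0-\rho_1]$. It remains to identify the left side with $[v_T]$ for one large $T$.

Choose $T_1$ with $A^{[-T_1,T_1]}\subset\inti N$. By compactness, for small $\delta$, any points $y\in A^{[-T_1,0]}$ and $y'\in A^{[0,T_1]}$ with $\|y-y'\|\le5\delta$ are at distance more than $3\delta$ from $\partial N$. Fix such a $\delta$ in \eqref{dual}. Then
\begin{equation}\label{difference}
\varepsilon(y,y')=y-y'\qquad\text{for } y\in N\cap A^{[-T_1,0]},\ y'\in N\cap A^{[0,T_1]},
\end{equation}
both sides being the base point when $\|y-y'\|>5\delta$.

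Take index pairs $(N_i,E_i)$ in $A_i$. For large $T\ge T_1$, let $g^0_T,g^1_T$ be the representatives from Proposition~\ref{germ}(2), for the sets $K_0,K_1$ and the products of these pairs with $(N,E)$ and $(N,\bar E)$. Put $G=\varepsilon\circ(g^0_T\wedge g^1_T)$. If $G(x_0,x_1)\ne*$, then (a) and \eqref{difference} give
\[
G(x_0,x_1)=\bigl(\varphi^0_Tu_0(x_0),\ \varphi^1_Tu_1(x_1),\ \psi_T\rho_0(x_0)-\psi_{-T}\rho_1(x_1)\bigr),
\]
and the four orbit segments involved lie in $A_0$, $A_1$ and $A$. The right side is the time-$T$ flow of $v_T(x_0,x_1)$. It follows that $G^{-1}(N_0^+\times N_1^+\times0)\subset Z_{2T}$.

Conversely, at a point of $Z_{2T}$ neither $g^i_T$ takes the value $*$, by (b). Also $\varphi^i_T(A_i^+)\subset N_i^+$ for large $T$. By \eqref{difference}, the point is sent into $N_0^+\times N_1^+\times0$. Hence $G$ represents $v_T$.
\end{proof}

\section{Stable classes of Fredholm triples}\label{fredholm}

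Fix a finite-dimensional flow on $V$ with isolating neighborhood $A$. Let $\cW,\cU$ be separable Hilbert bundles over a compact manifold, with $\cU$ trivial. A \emph{triple} $(D,K,r)$ consists of a continuous family of linear Fredholm operators $D\colon\cW\to\cU$, a compact fiber-preserving map $K\colon\cW\to\cU$, and a continuous map $r\colon\cW\to V$. Its \emph{core} is
\[
Z=\{x\in\cW\mid Dx+Kx=0,\ r(x)\in A^+\}.
\]

For a bounded open set $\Omega\subset\cW$, call $x\in\overline\Omega\cap r^{-1}(A^+)$ \emph{bad} if $x\in\partial\Omega$ or if the forward orbit of $r(x)$ meets $\partial A$. The bad set is closed, because orbits from $A^+$ lie in $\inti A$ after a fixed time. The triple is \emph{admissible on $\Omega$} if $Z$ contains no bad point. Since $D+K$ is proper on closed bounded sets, we then have $\|Dx+Kx\|\ge\epsilon_0>0$ on the bad set.

A \emph{model} consists of a finite-dimensional representation $U$, a family of linear maps $j$ from $U$ to the fibers of $\cU$, and a bounded continuous map $K'\colon\overline\Omega\to U$, such that
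\[
\im D+\im j=\cU,\qquad \|jK'-K\|<\epsilon_0 .
\]
For example, one can take a large subspace $U$ of the fiber and $K'=P_UK$, where $P_U$ is the orthogonal projection. A model gives a finite-rank bundle $W=\{(x,v)\mid Dx=jv\}$ and an admissible map
\[
u(x,v)=(v+K'x,\ r(x))\in U\times V\qquad(x\in\Omega),
\]
with the radial flow on $U$. The Thom spectrum of the index bundle of $D$ is $\Th(D)=\Sigma^{-U}W^\bullet$. So $[u]$ is a stable class $\Th(D)\to\cI(A)$, which we call the \emph{class of the triple}.

\begin{lem}\label{class}
The class is independent of the model, and depends on $\Omega$ only through $Z\cap\Omega$. It is unchanged along a path of triples that is admissible on a bounded open subset of $\cW\times[0,1]$.
\end{lem}

\begin{proof}
Given two models $(U,j,K')$ and $(U_1,j_1,K_1')$, the maps $((1-s)K',sK_1')$ form a path of models on $(U\oplus U_1,j+j_1)$. Consider $s=0$. The bundle of this model surjects onto $U_1$ with kernel $W$, so it splits as $W\oplus U_1$. The map then has the form $(\tilde u(w,v_1),v_1)$ with $\tilde u(w,0)=u(w)$. The homotopy $(\tilde u(w,tv_1),v_1)$ has constant core and joins it to $u\times\mathrm{id}_{U_1}$. The case $s=1$ is symmetric, and these splittings give the usual identification of the two models of $\Th(D)$. Now apply Corollary~\ref{rules}.

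If the triple is admissible on $\Omega$ and on $\Omega'$, and $Z\cap\Omega=Z\cap\Omega'$, then by properness a sufficiently accurate model on $\Omega\cup\Omega'$ has its core over $\Omega\cap\Omega'$. For the last assertion, take a model over the product of the base with $[0,1]$.
\end{proof}

The next lemma passes to a smaller pair of bundles. The inclusions need not have closed range. This matters because restriction from $X$ to $X_0\sqcup X_1$ does not have closed range in $L^2_{k-1/2}$.

\begin{lem}\label{reduce}
Let $\cW'\subset\cW$ and $\cU'\subset\cU$ be continuous inclusions of Hilbert bundles, with $\cU'$ trivial. Suppose that $D$ restricts to a Fredholm family $D'\colon\cW'\to\cU'$, that
\begin{equation}\label{cartesian}
D^{-1}(\cU')=\cW',\qquad\im D+\cU'=\cU,
\end{equation}
and that $K$ is a compact map $\cW\to\cU'$. Then $\Th(D)=\Th(D')$ and $Z\subset\cW'$. If the triple is admissible on $\Omega$, its restriction is admissible on $\Omega'\subset\cW'$, and $Z\cap\Omega=Z\cap\Omega'$, then the two classes are equal.
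\end{lem}

\begin{proof}
A large subspace $U$ of the fiber of $\cU'$, with $K'=P_UK$, is a model for both triples. By \eqref{cartesian} it gives the same bundle $W$ and the same formula for $u$. We need only check that for large $U$ the cores over $\Omega$ and over $\Omega'$ agree.

If not, there are exhausting subspaces $U_\nu$ and points $x_\nu$, each in exactly one of $\Omega,\Omega'$, with $Dx_\nu=-P_{U_\nu}Kx_\nu$ and $r(x_\nu)\in A^+$. The $x_\nu$ are bounded in $\cW$, so $Dx_\nu$ is precompact in $\cU'$. Since $D'$ is Fredholm, $\|x\|_{\cW'}\le C(\|Dx\|_{\cU'}+\|x\|_{\cW})$, and a subsequence converges in $\cW'$. The limit lies in $Z$ and in the closure of $\Omega$ or of $\Omega'$. It therefore lies in both open sets, a contradiction.
\end{proof}

\section{Boundedness results}\label{bounded}

\subsection{Exact solutions}
We begin with the standard local estimates (compare \cite[Sections~5.1 and~24.5]{KM}). Let $X'$ be a compact 4-manifold with cylindrical collars. Consider Seiberg--Witten equations on $X'$ as in Section~\ref{relative}, with a 2-form $w$ and a perturbation $\chi\hat q$ supported in cylindrical regions. We let $(w,\chi)$ vary in a $C^\infty$-bounded set. For a smooth solution $x=(a,\phi)$, put
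\[
\mathcal E(x)=\int_{X'}|da|^2+|\nabla_a\phi|^2+|\phi|^4 .
\]

\begin{lem}\label{local}
The following hold uniformly in $(w,\chi)$.
\begin{enumerate}[(1)]
\item $\mathcal E(x)\le C-C'\cL(x|_{\partial X'})$ for positive constants $C,C'$.
\item A bound on $\mathcal E(x)$ gives, after a gauge transformation, an $L^2_{k+1}$ bound on each compact subset of $\inti X'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Stokes and Weitzenb\"ock formulas, as in \cite[Section~4.5]{KM}, express $\|d^+a-(\phi\phi^*)_0\|^2+\|\slashed D_a^+\phi\|^2$ as
\[
\int_{X'}\bigl(|da|^2+|\nabla_a\phi|^2+\tfrac14|\phi|^4\bigr)+2\,CSD(x|_{\partial X'})+O(\|\phi\|_{L^2}^2).
\]
For a solution this is at most $C(1+\|\phi\|^2_{L^2})$, by (F1). Replacing $CSD$ by $\cL$ costs at most $C(1+\|\phi\|^2_{L^2(\partial X')})$. By the trace inequality for $|\phi|$ and Kato's inequality, all the error terms are bounded by a small multiple of $\mathcal E(x)$ plus a constant.

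(2) In Coulomb--Neumann gauge with bounded harmonic part, $x$ is bounded in $L^2_1$, and so is $\hat q(x)$. By the Weitzenb\"ock formula, $\nabla_a^*\nabla_a\phi+\frac12|\phi|^2\phi$ is bounded in $L^2$. Pairing it with $b^2|\phi|^2\phi$, for an interior cutoff $b$, bounds $\phi$ in $L^6_{\rm loc}$. Interior elliptic estimates, Sobolev multiplication and (F1) now bound $x$ locally in $L^3_1$, $L^2_2$, $L^3_2$, $L^2_3$, $L^2_4,\dots$ in turn.
\end{proof}

The following notion covers solutions on $X_0$ or $X_1$ with cylindrical ends, as well as solutions on $X$ with a neck of any length.

\begin{defi}
A \emph{chain} consists of a nonempty closed interval $I\subset\R$, a bounded trajectory $\gamma\colon I\to V^2$, and a number $t\in[0,1]$, with $t=0$ unless $I$ is a point. Let $s_0\le s_1$ be the endpoints of $I$. For each finite $s_i$, the chain also includes a point $x_i\in\cW_i$ and a bounded trajectory $\gamma_i\colon[0,\infty)\to V^i$, with
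\[
(L+(1-t)Q_i+tQ_X)x_i=0,\qquad r_ix_i=\gamma_i(0),\qquad\rho_ix_i=\gamma(s_i).
\]
\end{defi}

\begin{thm}\label{exact}
There is $R_*$ such that every chain satisfies $\gamma\subset Str(R_*)$, $\|\gamma_i\|\le R_*$ and $\|x_0\|\le R_*$. Bounded trajectories $\R\to V^i$, $i=0,1$, also have norm at most $R_*$. For each bounded set $J\subset V^2$ there is $R_*(J)$ such that $\|x_1\|\le R_*(J)$ whenever $\rho_1x_1\in J$.
\end{thm}

\begin{proof}
A trajectory is a solution on a cylinder. Solutions that agree on a common boundary fit together, after gauge transformations, to a smooth solution: use temporal gauge near the junction and elliptic regularity, as in \cite[Lemma~24.2.2]{KM}. So a chain is a solution on the manifold made from the neck $I\times Y$, those $X_i$ that are present, and their outer ends. Let $\check X_i$ and $\hat X_i$ be $X_i$ with a collar of length $1$ removed and added, respectively.

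Suppose first that $t=0$. Prolong the neck and the outer ends by length $1$ into the adjacent $X_i$. On these cylinders the solution is a downward gradient line of $\cL$. By Lemma~\ref{local}, a bound on the drop of $\cL$ over $[s-1,s+1]$ places the point at time $s$ in a fixed set $Str(C)$, on which $\cL$ is bounded. Far out on an infinite end the drop is at most $1$, since $\cL$ is monotone and bounded there. So the limits of $\cL$ along all infinite ends are uniformly bounded. This settles the case of trajectories defined on $\R$, and gives $\cL\ge-C$ on the outer ends.

Now apply Lemma~\ref{local}(1). On $\check X_0$ it bounds $\cL$ from above at the start of the neck. On $\check X_1$ it bounds $\cL$ from below at the end of the neck. Thus $|\cL|\le C$ on the neck in every case. The same two inequalities then give $\cL\le C$ on the outer ends. All drops are therefore bounded, which proves the assertions about trajectories. Moreover $\mathcal E$ is bounded on $\hat X_i$, so $x_i$ is bounded modulo gauge.

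If $t\ne0$, the same argument applies with the single piece $X$ and no neck. In this case $\gamma=\rho_0x_0$, so the bound on $\gamma$ will follow from that on $x_0$.

Finally, write $x_i=(a,\phi)$ with $h$ in a fundamental domain. By (F3), $x_i$ is gauge equivalent to a bounded pair $(a',\phi')$ with $a'\in i\Omega^1_{CC}$. The form $a-a'$ is closed and lies in $i\Omega^1_{CC}$, so it is determined by its periods. For $i=0$, the periods of $a$ vanish. For $i=1$, they vanish on $\alpha^1$ and are bounded in terms of $J$ on a basis of $H_1(Y;\R)$. So the gauge transformation is bounded, and hence so is $x_i$.
\end{proof}

\subsection{Approximate solutions}
An \emph{$n$-chain} is defined like a chain, but with trajectories of the approximate flows and with the equations
\begin{gather}
(L+(1-t)P_nQ_i+tQ_X)x_i=0,\qquad p_nr_ix_i=\gamma_i(0),\qquad p_n\rho_ix_i=\gamma(s_i),\label{nchain}\\
q_n^-r_ix_i=0,\qquad q_n^-\rho_0x_0=t\,q_n^-\rho_1x_1,\qquad q_n^+\rho_1x_1=t\,q_n^+\rho_0x_0.\label{tails}
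\end{gather}
An equation is imposed only when the $x_i$ on its left side is present. If the other one is absent, then $t=0$ and the right side is read as zero.

\begin{lem}\label{trace}
Let $x_\nu$ be a bounded sequence in $\cW_i$ with $Lx_\nu$ precompact, and let $r$ be as in (F4). Then $p^+rx_\nu$ is precompact. If $p^-rx_\nu$ is also precompact, so is $x_\nu$.
\end{lem}

\begin{proof}
Let $b(s)$ be a cutoff on the collar $[-1,0]\times\partial X_i$, with $b(-1)=0$ and $b(0)=1$. Let $y(s)$ be the linear projection of $bx$ to the Coulomb slice at time $s$. Then $g=\dot y+ly$ is the corresponding projection of $L(bx)$. In an eigenspace with eigenvalue $\lambda>0$,
\[
|y_\lambda(0)|^2=\Bigl|\int_{-1}^0e^{\lambda s}g_\lambda(s)\,ds\Bigr|^2\le\frac1{2\lambda}\int_{-1}^0|g_\lambda|^2 .
\]
Multiplying by $\lambda^{2k}$ and summing gives
\[
\|p^+rx\|_{L^2_k}\le C\bigl(\|Lx\|_{L^2_{k-1/2}}+\|x\|_{L^2_{k-1/2}}\bigr),
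\]
with the norms on the right taken over the collar. The first claim follows from Rellich's lemma, and the second from (F4).
\end{proof}

\begin{lem}\label{converge}
Consider $n$-chains with $n\to\infty$, $0\in I$, and with $x_i,\gamma_i,\gamma$ uniformly bounded. A subsequence converges to a chain, once we discard $x_i$ and $\gamma_i$ if $|s_i|\to\infty$. The convergence is in norm for $x_i$, and locally uniform in $L^2_k$ for the trajectories. Translates of $\gamma_i$ by times tending to infinity subconverge to a bounded trajectory on $\R$.
\end{lem}

\begin{proof}
By \eqref{nchain}, the sequences $Lx_i$ are precompact. By Lemma~\ref{trace}, so are
\begin{equation}\label{half}
p^+r_0x_0,\qquad p^+r_1x_1,\qquad p^+\rho_0x_0,\qquad p^-\rho_1x_1 .
\end{equation}
The sign in the last term reflects the orientation of $\partial X_1$. The finite-dimensional kernel of $l$ does not affect precompactness. We have
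\[
p^+\gamma(s)=e^{-(s-s_0)l}p_np^+\rho_0x_0-\int_{s_0}^se^{-(s-s')l}p^+p_nc(\gamma(s'))\,ds',
\]
where the first term is absent if $s_0=-\infty$. The first term ranges over a precompact set by \eqref{half}. The norm of $e^{-sl}p^+\colon L^2_k\to L^2_{k+1/2}$ is at most $Cs^{-1/2}e^{-\lambda s}$ for some $\lambda>0$. So the integral is uniformly bounded in $L^2_{k+1/2}$. We treat the negative eigenspaces in the same way, starting from $s_1$, and we treat $\gamma_i$ likewise. Thus all values of all the trajectories lie in compact subsets of the spaces $V^j$.

By \eqref{nchain}, \eqref{tails} and \eqref{half}, the remaining components $p^-r_ix_i$, $p^-\rho_0x_0$ and $p^+\rho_1x_1$ are now precompact. So $x_i$ is precompact by Lemma~\ref{trace}. Extend the trajectories by constants beyond their endpoints. They are uniformly Lipschitz in $L^2_{k-1}$ and take values in a compact subset of $L^2_k$, so they are equicontinuous in $L^2_k$. Apply the Arzel\`a--Ascoli theorem. Since $p_n,P_n\to1$ uniformly on compact sets, the limits satisfy the exact equations.
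\end{proof}

We now fix the parameters, each at least as large as Section~\ref{relative} requires.
\begin{enumerate}[(i)]
\item Take $R_0>R_*+1$.
\item Take $\tilde R>R_*$, and then $m$, so large that $\inti J$ contains a closed ball about $0$ containing $\rho_0x$ for all $\|x\|\le R_0$. This ball also contains every $p_n\rho_0x$.
\item Take $R_1>R_*(J)+1$.
\end{enumerate}

\begin{pro}\label{bound}
For every $C$ there is $n(C)$ with the following property. Suppose that $n\ge n(C)$ and that an $n$-chain satisfies $\|x_i\|\le C$ and $\|\gamma_i\|\le\tilde R$. Suppose also that $\gamma\subset J$ or that $I$ is a point. Then
\[
\|x_i\|<R_i-1,\qquad\|\gamma_i\|<\tilde R,\qquad\gamma\subset\inti J .
\]
\end{pro}

\begin{proof}
We first prove this with $\inti Str(\tilde R)$ in place of $\inti J$. Take counterexamples with $n\to\infty$, all violating the same bound. If it is the bound on $\gamma$, translate $I$ so that it fails at time $0$. If it concerns $x_i$ or $\gamma_i$, translate so that $s_i=0$. Pass to the limit by Lemma~\ref{converge}. If $x_1$ survives, then $\rho_1x_1\in J$, either because $J$ is closed or because $\rho_1x_1=\rho_0x_0$ with $\|x_0\|\le R_*$. The limiting chain contradicts Theorem~\ref{exact}, unless the bound on $\gamma_i$ fails at times tending to infinity. In that case the limit of the translates of $\gamma_i$ contradicts it.

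It remains to see that $\gamma(s)\in\inti J$. For $s=s_0$ this follows from choice (ii). For $s>s_0$, an equality $g_{j,+}(\gamma(s))=\theta+m$ would by (F2) put $\gamma$ outside $J$ just before time $s$.
\end{proof}

\section{The gluing theorem}\label{gluing}

\subsection{The linear operators and the identification of domains}\label{linear}
Put $\cW=\cW_0\times\cW_1$, a bundle over $\T$, and let $r=(r_0,r_1)$. With $H_n=q_n^-(V^0\oplus V^1)$, set
\[
\cU=\cU_0\oplus\cU_1\oplus V^2\oplus H_n,\qquad\cU'=\cU_X\oplus0\oplus H_n\subset\cU .
\]
For $t\in[0,1]$ define $D_t\colon\cW\to\cU$ by $D_tx=(Lx_0,Lx_1,\Theta_tx,q_n^-rx)$, where
\begin{equation}\label{theta}
\Theta_tx=(q_n^-+p_n+tq_n^+)\rho_0x_0-(tq_n^-+p_n+q_n^+)\rho_1x_1 .
\end{equation}
Up to a sign and finite-dimensional changes, $D_0$ is the sum of the two operators in (F4), so it is Fredholm. By Lemma~\ref{trace}, $\Theta_t-\Theta_0$ is compact on $\ker L$. Since $L$ has finite-dimensional cokernel, every $D_t$ is Fredholm. The operator $D_0$ is transverse to $U^0_n\oplus U^1_n\oplus V^2_n$, and
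\begin{equation}\label{product}
D_0^{-1}(U^0_n\oplus U^1_n\oplus V^2_n)=W^0_n\times W^1_n .
\end{equation}
At the other end, $\Theta_1x=\rho_0x_0-\rho_1x_1$.

Let $D_X=(L,0,q_n^-r_X)\colon\cW_X\to\cU'$. Define $\iota\colon\cW_X\to\cW$ by restricting to $X_0$ and $X_1$ and projecting the 1-forms to $i\Omega^1_{CC}(X_i)$ along exact forms. This replaces each tangential boundary value by its coclosed part, so $D_1\iota=D_X$ and $r\iota=r_X$. Below, \emph{piecewise} means on $X_0$ and $X_1$ separately.

\begin{lem}\label{lineargluing}
\begin{enumerate}[(1)]
\item There is a bounded linear map $\xi$, from the 1-form components $a=(a_0,a_1)$ of $\cW$ to continuous, piecewise $L^2_{k+3/2}$ functions $X\to i\R$ that are locally constant on $\partial X$, with the following property. The form $a-d\xi(a)$ is piecewise coclosed, has continuous normal component across $Y$, and satisfies the boundary conditions of $\Omega^1_{CC}(X)$.
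\item The map $\sigma(a,\phi)=(a-d\xi(a),\phi)$ satisfies $\sigma\iota=\mathrm{id}$.
\item $D_1^{-1}(\cU')=\iota(\cW_X)$ and $\im D_1+\cU'=\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be the normal coordinate near $Y$, negative in $X_0$. Let $b(s)$ be a cutoff supported in the collars of $Y$ and equal to $1$ near $s=0$.

(1) Let $\nu\in L^2_k(Y)$ be the $ds$-component of $a_1-a_0$ on $Y$. It has mean zero by the double Coulomb condition. Since $Y$ is connected, we can set
\[
\zeta=-\tfrac12\,b(s)\,\Delta_Y^{-1/2}\exp\bigl(-|s|\Delta_Y^{1/2}\bigr)\nu .
\]
This function is continuous and piecewise $L^2_{k+3/2}$, and $\partial_s\zeta$ jumps by $\nu$ at $s=0$. Its piecewise Laplacian is smooth, vanishes near $Y\cup\partial X$, and has mean zero on every slice. So the Laplacian equals $d^*\omega$ for a smooth 1-form $\omega$ that vanishes near $Y\cup\partial X$. By (F3), write $\omega=\omega'+d\zeta'$ with $\omega'\in i\Omega^1_{CC}(X)$, and put $\xi(a)=\zeta-\zeta'$. Then $d\xi(a)$ is piecewise coclosed and equals $\omega'$ near $\partial X$. Its tangential part on $\partial X$ is both exact and coclosed, hence zero. The required properties follow.

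(2) The 1-forms of $\sigma\iota z$ and $z$ differ by $d\eta$ for a piecewise function $\eta$. Both forms have continuous tangential part along the connected manifold $Y$, so we can take $\eta$ continuous. It is piecewise harmonic with continuous normal derivative, so it is harmonic on $X$. Then $d\eta\in i\Omega^1_{CC}(X)$, and $d\eta=0$ by (F3).

(3) If $D_1x\in\cU'$, then $z=\sigma x$ is continuous across $Y$, so $z\in L^2_1(X)$. Also $(d^*,L)z\in L^2_{k-1/2}(X)$. Interior elliptic regularity gives $z\in\cW_X$, and $\iota z=x$ by (F3).

Now let $(g_0,g_1,y)\in\cU_0\oplus\cU_1\oplus V^2$. Near $Y$ the operator $(d^*,L)$ has the form $\partial_s+\mathsf D$, with $\mathsf D$ self-adjoint and elliptic on $Y$. We can solve $(d^*,L)z_i=(0,g_i)$ near $Y$ on each side, with $z_i\in L^2_{k+1/2}$. Indeed, extend $g_i$ from a collar to $\R\times Y$ with compact support, and invert $\partial_s+\mathsf D$ by Fourier transform with a generic exponential weight.

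Add to $z_0$ and $z_1$ homogeneous solutions $e^{-s\mathsf D}y_-$ and $e^{-s\mathsf D}y_+$, with $y_-$ and $y_+$ in the nonpositive and positive spectral subspaces of $\mathsf D$ in $L^2_k$. These lie in $L^2_{k+1/2}$ on the respective collars, and can be chosen so that $z_0-z_1=y$ on $Y$. Cut off away from $Y$. Then $Lz-(g_0,g_1)$ vanishes near $Y$, so it lies in $\cU_X$.

By \eqref{basis}, we can subtract a smooth closed form on $X$ so that $z_0$ has zero periods on $\alpha^0\cup\beta$ and $z_1$ has zero periods on $\alpha^1$. Then project each piece to its double Coulomb slice. Neither operation changes $Lz$ or the Coulomb component of $(z_0-z_1)|_Y$. We obtain $x\in\cW$ with $D_1x\equiv(g_0,g_1,y,0)$ modulo $\cU'$.
\end{proof}

Write $\cI=\cI(B(V^0_n,\tilde R))\wedge\cI(B(V^1_n,\tilde R))$. We omit the desuspension that turns $\cI$ into the Floer spectrum of $\partial X$, since it is the same on both sides of Theorem~\ref{main}. The left side is then a class $\Th(D_X)\to\cI$. By \eqref{product}, the right side is a class $\Th(D_0)\to\cI$. The natural identification of domains is the gluing isomorphism of index bundles,
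\begin{equation}\label{ident}
\Th(D_0)\simeq\Th(D_1)=\Th(D_X),
\end{equation}
given by the path $D_t$ and by restriction to the pieces. In \cite{KLS2} it appears implicitly, as the linear part of the deformation.

\subsection{Computing the pairing}
From now on $n\ge n(C)$, for a constant $C\ge R_0,R_1$ that will be specified at the end of the proof. Let $M_i\subset W^i_n$ be the open ball bundle of radius $R_i$, and consider the first two maps in \eqref{data}. The points of their cores, and the points of the sets $Z_T$ in Proposition~\ref{pairing}, are $n$-chains with $t=0$. The intervals $I$ are $[0,\infty)$, $(-\infty,0]$ and $[0,T]$ respectively.

Apply Proposition~\ref{bound} on the closed balls. It shows that all these points satisfy $\|x_i\|<R_i-1$, and that their orbits stay in the interiors of the isolating neighborhoods. So both maps are admissible, and $\upsilon_0,\upsilon_1$ represent them by Corollary~\ref{rules}(3). Together with choice (ii), this also verifies the hypotheses of Proposition~\ref{pairing}. Hence
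\begin{equation}\label{rhs}
\tilde{\boldsymbol\epsilon}\bigl(\bfA(X_0),\bfR(X_1)\bigr)=[u_0,\ u_1,\ p_n\rho_0-p_n\rho_1].
\end{equation}

\subsection{Deforming the Seiberg--Witten map}
Every triple on $\cW$ below has third entry $p_nr$, with isolating neighborhood $B(V^0_n,\tilde R)\times B(V^1_n,\tilde R)$, and we omit this entry. The compact terms take values in $\cU_0\oplus\cU_1$. Let $\Omega=\{\|x_0\|<R_0,\ \|x_1\|<R_1\}$.

\subsubsection*{Step 1} We remove the approximations on $X_0$, $X_1$ and $Y$, and the perturbation along $Y$. Consider the path $(D_t,K_t)$, where
\[
K_tx=\bigl((1-t)P_nQ_ix_i+tQ_Xx_i\bigr)_{i=0,1}.
\]
A point of its core is an $n$-chain with $I$ a point: compare \eqref{theta} with \eqref{nchain} and \eqref{tails}. By Proposition~\ref{bound} the path is admissible on $\Omega$. At $t=0$, the subspace $U^0_n\oplus U^1_n\oplus V^2_n$ with $K'=K_0$ is a model, and by \eqref{product} its map is the one in \eqref{rhs}. So \eqref{rhs} is the class of $(D_1,Q_X)$ on $\Omega$. Let $Z_n\subset\cW$ denote the core of this last triple.

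\subsubsection*{Step 2} We change the gauge slice. Put
\[
\sigma_t(a,\phi)=(a-t\,d\xi(a),\ \phi),\qquad G_t(a,\phi)=(a,\ e^{t\xi(a)}\phi).
\]
The $G_t$ form an isotopy of $\cW$, and they and their inverses are uniformly bounded on bounded sets. The composite $\sigma_tG_t$ is the gauge transformation by $e^{t\xi(a)}$, and $L\sigma_t=L$. Therefore
\[
(L+Q_X\sigma_t)(G_tx)=e^{t\xi(a)}\cdot(L+Q_X)(x).
\]
Since $\xi(a)$ is continuous across $Y$, the map $G_t$ preserves the condition $\Theta_1x=0$. On $\partial X$ it multiplies the spinor by a locally constant phase. Such a phase commutes with the spectral projections and the approximate flow, and preserves the balls.

So the core of $(D_1,Q_X\sigma_t)$ is $G_t(Z_n)$, and this path is admissible on the sets $G_t(\Omega)$. By Lemma~\ref{class}, \eqref{rhs} is the class of $(D_1,Q_X\sigma)$ on $G_1(\Omega)$.

\subsubsection*{Step 3} We make the compact term regular across $Y$. The map $Q_X\sigma$ is continuous and bounded on bounded sets, with values in the piecewise $L^2_k$ sections. Since $k$ is an integer, the sections of class $L^2_k$ on all of $X$ form a closed subbundle of these. Let $\pi$ be the fiberwise orthogonal projection onto it, and consider the path
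\[
\bigl(D_1,\ (1-t+t\pi)Q_X\sigma\bigr).
\]

We claim that its zero set does not depend on $t$. Let $x$ be a zero for some $t$, and put $z=\sigma x$. As $\Theta_1x=0$, the section $z$ is continuous across $Y$, so $z\in L^2_1(X)\cap L^\infty$. Its 1-form is coclosed, and
\[
Lz=-(1-t)Q_Xz-t\pi Q_Xz .
\]
Suppose that $z\in L^2_j(X)$ with $1\le j\le k$. Since $L^2_j\cap L^\infty$ is an algebra, the right side is in $L^2_j$ near $Y$. So $z$ is in $L^2_{j+1}$ near $Y$. By induction $z\in L^2_k(X)$. Then $\pi Q_Xz=Q_Xz$, which proves the claim.

Hence the path is admissible on $G_1(\Omega)$, and \eqref{rhs} is the class of $(D_1,\pi Q_X\sigma)$ there.

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\pi Q_X\sigma$ is compact from $\cW$ to $\cU_X$. By Lemma~\ref{lineargluing}, the hypothesis \eqref{cartesian} holds for $\iota\colon\cW_X\to\cW$, and the last triple restricts to $(D_X,Q_X,p_nr_X)$. Let $Z^X_n$ be the core of the restricted triple. We have a bijection
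\[
\sigma G_1\colon Z_n\to Z^X_n,\qquad\text{with inverse } G_1^{-1}\iota .
\]
Both directions take bounded sets to bounded sets, with bounds independent of $n$. This is clear for the inverse. For $\sigma G_1$, a piecewise $L^2_k$ bound on a solution $z\in\cW_X$ is an $L^2_k(X)$ bound, and the equation then bounds $z$ in $L^2_{k+1}$ near $Y$.

Choose $R_X$, as large as Section~\ref{relative} requires, so that the open ball bundle $\Omega'\subset\cW_X$ of radius $R_X$ contains $\sigma G_1(Z_n\cap\Omega)$ for all $n$. Let $C\ge R_0,R_1$ be a bound for $G_1^{-1}\iota(\overline{\Omega'})$. For $n\ge n(C)$, Proposition~\ref{bound} shows that
\[
Z^X_n\cap\overline{\Omega'}=\sigma G_1(Z_n\cap\Omega)\subset\Omega',
\]
and that the restricted triple is admissible on $\Omega'$. By Lemma~\ref{reduce}, its class equals \eqref{rhs} under the identification \eqref{ident}.

Finally, choose the subspaces $U^X_n$ so large that $(U^X_n,P_nQ_X)$ is a model of the restricted triple for each $n\ge n(C)$. The map of this model is $u_X$. By Corollary~\ref{rules}(3) it is represented by $\upsilon_X$, whose class for large $n$ is $\BF(X)|_{\pic(X,Y_2)}$.
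\end{proof}

\begin{thebibliography}{KLS2}

\bibitem[B]{B} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. \textbf{155} (2004), 21--40.

\bibitem[BF]{BF} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: I}, Invent. Math. \textbf{155} (2004), 1--19.

\bibitem[Kh]{Kh} T. Khandhawit, \emph{A new gauge slice for the relative Bauer--Furuta invariants}, Geom. Topol. \textbf{19} (2015), 1631--1655.

\bibitem[KLS1]{KLS1} T. Khandhawit, J. Lin and H. Sasahira, \emph{Unfolded Seiberg--Witten Floer spectra, I: Definition and invariance}, Geom. Topol. \textbf{22} (2018), 2027--2114.

\bibitem[KLS2]{KLS2} T. Khandhawit, J. Lin and H. Sasahira, \emph{Unfolded Seiberg--Witten Floer spectra, II: Relative invariants and the gluing theorem}, J. Differential Geom. \textbf{124} (2023); arXiv:1809.09151.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, New Mathematical Monographs 10, Cambridge University Press, 2007.

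\bibitem[M1]{M1} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. \textbf{7} (2003), 889--932; errata in arXiv:math/0104024.

\bibitem[M2]{M2} C. Manolescu, \emph{A gluing theorem for the relative Bauer--Furuta invariants}, J. Differential Geom. \textbf{76} (2007), 117--153; errata on the author's web page.

\bibitem[Mo]{Mo} Y. Morita, \emph{Conley index theory without index pairs. I: The point-set level theory}, arXiv:2109.10588.

\bibitem[Sal]{Sal} D. Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. \textbf{291} (1985), 1--41.

\bibitem[Sas]{Sas} H. Sasahira, \emph{Gluing formula for the stable cohomotopy version of Seiberg--Witten invariants along 3-manifolds with $b_1>0$}, arXiv:1408.2623.

\end{thebibliography}

\end{document}
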